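\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\hRic}{\widehat{\mathrm{Ric}}}
\newcommand{\hn}{\hat\nabla}
\begin{document}

\title{Kaluza's theory with electric and magnetic sources: exact metrics of minimal dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A six dimensional Kaluza metric has been proposed as the origin of Maxwell's equations with magnetic charge and of the force on a dyon, with quadratic terms neglected. Here the problem is solved exactly, for any curved space-time and any smooth electric and magnetic currents. A ten dimensional metric gives the force through its geodesics and the eight Maxwell equations through the mixed components of Einstein's equation. A thirteen dimensional metric gives the same force and is Ricci-flat if and only if the source-free Einstein-Maxwell equations hold. No scalar field, Dirac string or restriction on the field invariants appears. Under a mild condition on the space-time curvature, both dimensions are proved to be minimal, and so are the numbers of timelike directions, four and six.
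\end{abstract}

\maketitle

\section{Introduction}

A little more than a century ago, T. Kaluza found gravitation and electromagnetism side by side in the metric of a five dimensional space \cite{Kaluza}. His theory has two aims: geodesics should be the orbits of charged particles, and Einstein's equation should contain the field equations of both interactions. If $g_{55}$ is constant the first aim is met, but the vacuum equation forces $F_{\mu\nu}F^{\mu\nu}=0$. If $g_{55}$ varies, it becomes a scalar field which changes both the force and the field equations \cite{OW}. Larger tori bring more scalars \cite{MS}. The standard construction therefore accommodates only special Einstein-Maxwell solutions, such as the black hole with equal electric and magnetic charges \cite{KO}. Moreover, magnetic charge enters it through isolated solitons \cite{GPS} and never as a smooth current.

Garc\'{\i}a-Perciante, Sandoval-Villalbazo and Garc\'{\i}a-Col\'{\i}n \cite{GSG,GSG2} added a sixth dimension, associated with magnetic charge, in order to obtain the force on a dyon and both pairs of Maxwell equations with their currents. Their calculation is made over flat space-time, discards quadratic terms, assumes small charge-mass ratios and uses only the mixed components of the field equation.

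The closest later progress concerns the force alone. Feynman's argument shows that the usual Poisson brackets of position and velocity exclude magnetic currents \cite{Dyson}. Kupriyanov and Szabo \cite{KS} avoided this by doubling the coordinates, as Bateman did for friction \cite{Bateman}; a Lagrangian version is given in Ref.~\cite{Marmo}. They also showed that the auxiliary variables of their model cannot be removed by Hamiltonian reduction. Their fields are prescribed, and their argument does not bound the dimension of other models.

In this work all the restrictions of Ref.~\cite{GSG} are removed, and the number of dimensions required is determined. It is ten for the equations considered there, and thirteen if every component of Einstein's equation is imposed. The lower bounds allow any signature and any geometry for the extra dimensions. To our knowledge, both the bounds and the two metrics which attain them are new.

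Section 2 states what is required of an exact Kaluza theory. Section 3 gives the lower bounds and section 4 the metrics. Section 5 discusses examples, the purely electric case and the role of torsion, and section 6 contains the conclusions. The proofs are carried out in three appendices.

\section{Kaluza's theory with two charges}

We use geometrized Gaussian units and signature $(-+++)$. Space-time is an oriented four dimensional manifold with a smooth metric $g_{\mu\nu}$ and a smooth antisymmetric field $F_{\mu\nu}$. The indices $a,b$ take the values 5 and 6. We set $F^5=F$ and $F^6={}^*F$, the dual being the substitution $({\bf E},{\bf B})\to({\bf B},-{\bf E})$, and regard $F^a$ as the matrix $F^{a\mu}{}_\nu$. A particle with electric and magnetic charge-mass ratios $q_5$ and $q_6$ obeys
\begin{equation}
\frac{du^\mu}{ds}+\Gamma^\mu_{\alpha\beta}u^\alpha u^\beta=(F_qu)^\mu ,\qquad F_q=q_aF^a .\label{force}
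\end{equation}
With electric current $J^5$, magnetic current $J^6$ and matter stress $T_{\mu\nu}$, the field equations are
\begin{align}
\nabla^\nu F^a_{\mu\nu}&=4\pi J^a_\mu ,\label{maxwell}\\
R_{\mu\nu}-\Theta_{\mu\nu}&=8\pi\left(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\right).\label{einstein}
\end{align}
The Maxwell stress $\Theta_{\mu\nu}/8\pi$ and the invariants $I^{ab}$ are given by
\begin{equation}
\Theta_{\mu\nu}=\sum_aF^a_{\mu\lambda}F^a_\nu{}^\lambda ,\qquad I^{ab}=F^a_{\mu\nu}F^{b\mu\nu}.
\end{equation}
Thus $I^{55}=-I^{66}=2(B^2-E^2)$ and $I^{56}=-4\,{\bf E}\cdot{\bf B}$, while $\Theta$ is traceless and vanishes only where $F$ does. The usual quadratic identities for $F$ and its dual read, in matrix form,
\begin{equation}
F^aF^b=-\tfrac12\delta^{ab}\,\Theta-\tfrac14I^{ab}\,{\bf 1}.\label{algebra}
\end{equation}

Consider now a connected manifold with a metric $G$, of any dimension and signature, which projects onto space-time by a submersion. The set of points above one event is a {\em fibre}, and vectors tangent to a fibre are {\em vertical}. The cylindrical condition is that there are two vertical Killing vectors $k_5$, $k_6$, which need not commute. Each tangent vector $U$ then has a projection $u^\mu$ and two charges
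\begin{equation}
q_a=G(k_a,U),
\end{equation}
which are constant along geodesics. We call this space a {\em lift} of $(g,F)$ if:
\begin{itemize}
\item[(a)] at each point, the six numbers $u^\mu$, $q_a$ can be prescribed freely;
\item[(b)] every affinely parametrized geodesic of $G$ projects to a solution of Eq.~(\ref{force}).
\end{itemize}
These conditions are the exact form of the requirements of Refs.~\cite{Kaluza,GSG}. A hat will mark the Levi-Civita connection of $G$ and its curvature.

\section{Six dimensions and sources}

If $F=dA$ and ${}^*F=dZ$, an example of a lift is
\begin{equation}
g_{\mu\nu}dx^\mu dx^\nu+(dx^5+A)^2+(dx^6+Z)^2 ,\qquad k_a=\partial/\partial x^a .\label{six}
\end{equation}
This is the metric of Ref.~\cite{GSG} with $g_{56}=0$ and the quadratic terms restored. It is valid in any coordinates, but the existence of both potentials forces $J^5=J^6=0$. In Ref.~\cite{GSG} the charge densities are attributed to gradients of $g_{56}$. The question is whether this, or any other modification, can work exactly.

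We say that a space-time has {\em nondegenerate tides} if the tidal tensor $R^\mu{}_{\alpha\nu\beta}u^\alpha u^\beta$ has rank three for at least one vector $u$ at one event. Three is the largest possible rank, since this tensor annihilates $u$. In Appendix A we prove the following.

\medskip
\noindent{\bf (I)} {\em Suppose that the tides are nondegenerate and that $J^5$ or $J^6$ is nonzero at some event. Then every lift has at least ten dimensions, of which at least four are timelike.}
\medskip

The proof also shows, with no condition on the tides, that in the presence of a current no lift can have $G^{\mu\nu}=g^{\mu\nu}$. The inverse metric of Ref.~\cite{GSG} has this block, so no choice of its remaining components makes it exact.

One may also ask for the whole of Einstein's equation. In regions without matter the lift must then be Ricci-flat. Appendix B gives a stronger bound for this case, which holds whether or not there are currents elsewhere.

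\medskip
\noindent{\bf (II)} {\em Suppose that the tides are nondegenerate, and that a lift is Ricci-flat above a connected open region in which the matrix $I^{ab}$ is not constant. Then the lift has at least thirteen dimensions, of which at least six are timelike.}
\medskip

Both statements start from one observation: the force law implies $G^{\mu\nu}=c\,g^{\mu\nu}$ with $c$ constant. When $c\neq0$ the familiar obstructions reappear, whatever the number of dimensions. The remaining case is $c=0$, in which the gradients of the four space-time coordinates are null and mutually orthogonal. The next section shows that this case does occur.

\section{Kaluza's formalism in 10 and 13 dimensions}

Attach to each event a covector $\xi_\mu$, whose components serve as four new coordinates, and define
\begin{equation}
D\xi_\mu=d\xi_\mu-\Gamma^\lambda_{\mu\nu}\xi_\lambda dx^\nu ,\qquad
{\cal A}^a=\xi_\mu F^{a\mu}{}_\nu\,dx^\nu .
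\end{equation}
The eight dimensional metric $2\,dx^\mu D\xi_\mu$ is the Riemann extension of Patterson and Walker \cite{PW}, and ${\cal A}^a$ is a covariant form of the doubled potential of Ref.~\cite{KS}. Both are independent of the choice of space-time coordinates and are smooth wherever $g$ and $F$ are. The first metric is
\begin{equation}
G_{10}=2\,dx^\mu D\xi_\mu+2\,(dx^5+{\cal A}^5)^2+2\,(dx^6+{\cal A}^6)^2 ,\label{ten}
\end{equation}
with $k_a=\partial/\partial x^a$. It has four timelike directions.

\medskip
\noindent{\bf (III)} {\em For every $g$ and $F$, the metric $G_{10}$ is a lift. For every vector $V$ orthogonal to $k_5$ and $k_6$, with projection $v$,}
\begin{equation}
\hRic(k_a,V)=2\,v^\mu\nabla^\nu F^a_{\mu\nu}.\label{ric10}
\end{equation}

As in Kaluza's theory, take the mixed components of the energy-momentum tensor to be the currents, $\hat T(k_a,V)=J^a_\mu v^\mu$. Since $G(k_a,V)=0$, the mixed Einstein equations are $\hRic(k_a,V)=8\pi\hat T(k_a,V)$. By Eq.~(\ref{ric10}) they are precisely the eight equations (\ref{maxwell}). This is the result sought in Ref.~\cite{GSG}, now exact and valid on any curved space-time.

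By (II), the remaining components require three more coordinates. Calling them $z_5$, $z_6$ and $w$, we take
\begin{equation}
G_{13}=2\,dx^\mu D\xi_\mu+2\,dz_a\,(dx^a+{\cal A}^a)+dw^2
+w^2\left(2\Theta_{\mu\nu}dx^\mu dx^\nu+\tfrac12I^{ab}dz_adz_b\right),\label{thirteen}
\end{equation}
again with $k_a=\partial/\partial x^a$. This metric has six timelike directions. Its Killing vectors $k_a$ are null, as in Eisenhart's lift of mechanics, and its last term has the form of a plane wave profile \cite{BE}.

\medskip
\noindent{\bf (IV)} {\em For every $g$ and $F$, the metric $G_{13}$ is a lift. Its curvature scalar vanishes and its Ricci tensor is}
\begin{equation}
\hRic=2\,(R_{\mu\nu}-\Theta_{\mu\nu})\,dx^\mu dx^\nu+2\,\nabla^\nu F^a_{\mu\nu}\,dz_a\,dx^\mu .\label{ric13}
\end{equation}
{\em In particular, $G_{13}$ is Ricci-flat if and only if $(g,F)$ solves the source-free Einstein-Maxwell equations.}
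\medskip

When matter is present, Eq.~(\ref{ric13}) shows that the complete thirteen dimensional Einstein equation, with source
\begin{equation}
\hat T=(2T_{\mu\nu}-Tg_{\mu\nu})\,dx^\mu dx^\nu+J^a_\mu\,dz_a\,dx^\mu ,\label{source}
\end{equation}
is equivalent to Eqs.~(\ref{maxwell}) and (\ref{einstein}). No component is discarded and no constraint on the invariants remains. Statements (III) and (IV) are proved in Appendix C.

\section{Implications of the extra dimensions}

The bounds apply to the simplest charged objects. In the Reissner-Nordstr\"om solution with mass $m>0$ and charge $Q\neq0$, the tidal eigenvalues for a static observer are $(3Q^2-2mr)/r^4$ and, twice, $(mr-Q^2)/r^4$. They are nonzero at large $r$, and $I^{ab}$ is proportional to $r^{-4}$. Hence the smallest Ricci-flat lift of this black hole has exactly thirteen dimensions.

An example with both currents can be built from the regular balls of charged dust of Ref.~\cite{BW},
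\begin{equation}
g=-W^{-2}dt^2+W^2\left(dr^2+r^2d\theta^2+r^2\sin^2\theta\,d\varphi^2\right),\qquad F_0=d(W^{-1})\wedge dt .
\end{equation}
Here $W(r)$ is positive and smooth on Euclidean space, $\nabla^2W\le0$, and $W=1+m/r$ outside the ball. Take $F=\cos\chi\,F_0+\sin\chi\,{}^*F_0$, with $\chi(r)$ varying only in a shell within the dust. This leaves $\Theta$ unchanged, so Eq.~(\ref{einstein}) still holds. The ratio of the enclosed magnetic and electric charges now depends on $r$, so no constant duality rotation removes the magnetic current. The metrics (\ref{ten}) and (\ref{thirteen}) are smooth everywhere, even though the total magnetic charge need not vanish.

The same arguments settle Kaluza's original problem, in which test particles carry only electric charge and $k_6$ is omitted from the definition of a lift. The hypothesis of (I) becomes $J^6\neq0$, and that of (II) becomes that $I^{55}$ is not constant. The changes in the proofs are given at the end of Appendix B. The resulting bounds are attained by deleting from Eqs.~(\ref{ten}) and (\ref{thirteen}) the terms containing $dx^6+{\cal A}^6$ or $dz_6$. The minimal dimensions, with the minimal numbers of timelike directions in parentheses, are as follows.
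\begin{center}
\begin{tabular}{lcc}
\hline
Test particles & \quad Lift with sources\quad & \quad Ricci-flat lift\quad\\ \hline
Electric & 9 (4) & 11 (5)\\
Electric and magnetic & 10 (4) & 13 (6)\\ \hline
\end{tabular}
\end{center}

Six dimensions and a single time can be kept if the Levi-Civita connection is given up. For the metric $g+(dx^5)^2+(dx^6)^2$, define
\begin{equation}
\tilde\nabla_\mu\partial_\nu=\Gamma^\lambda_{\mu\nu}\partial_\lambda+F^a_{\nu\mu}\partial_a ,\qquad
\tilde\nabla_\mu\partial_a=-F^{a\lambda}{}_\mu\partial_\lambda ,\qquad
\tilde\nabla_a\partial_\mu=\tilde\nabla_a\partial_b=0 .\label{torsion}
\end{equation}
This connection preserves the metric and has torsion. It is the connection of Einstein and Mayer \cite{EM} with a second extra direction for the dual field; see Ref.~\cite{Kohler} for a five dimensional theory with torsion. Along its autoparallels $\dot x^a$ is constant, and Eq.~(\ref{force}) holds with $q_a=\dot x^a$. Its only nonzero Ricci components are (Appendix C)
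\begin{equation}
\tilde R_{\mu\nu}=R_{\mu\nu}-\Theta_{\mu\nu},\qquad \tilde R_{\mu a}=\nabla^\nu F^a_{\mu\nu}.\label{ric6}
\end{equation}
The Einstein-Maxwell system is recovered again, but the electromagnetic field is no longer part of the metric.

\section{Conclusions}

The force on a dyon and the complete set of Maxwell equations, with both currents, can be obtained exactly from the Christoffel symbols of one smooth metric. This takes ten dimensions rather than six. With thirteen, gravitation is included as well and the whole Einstein-Maxwell system becomes a single Einstein equation. These numbers cannot be lowered as long as the cylindrical condition is kept, the tides are nondegenerate and every geodesic obeys the force law.

The two metrics are exact reformulations and predict no new effects in four dimensions. In $G_{13}$ the Maxwell stress appears as a metric coefficient, and the source (\ref{source}) is not that of ordinary higher dimensional dust. The several times are a serious obstacle to a literal physical reading, but (I) and (II) show that they cannot be avoided. Under the hypotheses of those statements, a metric Kaluza theory with a single time must depart from the Lorentz force or from the field equations.

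\section{Appendix A}

We use $R(V,U)=[\nabla_V,\nabla_U]-\nabla_{[V,U]}$, and $\Ric(V,U)$ is the trace of $Z\mapsto R(Z,V)U$. For a fixed $U$, the tidal operator ${\cal J}V=\hat R(V,U)U$ is self-adjoint and has trace $\hRic(U,U)$. The projection and charges of $U$ are $(u,q)$, and those of $V$ are $(v,p)$.

Let $e^\mu$ be the gradient of $x^\mu$ in a lift, so that $u^\mu=G(e^\mu,U)$. By condition (a), the six vectors $e^\mu$, $k_a$ are independent. The flow of $k_a$ preserves $G$ and $x^\mu$, so
\begin{equation}
G(e^\mu,k_a)=0,\qquad [k_a,e^\mu]=0 .\label{a1}
\end{equation}
Write $\gamma^{\mu\nu}=G(e^\mu,e^\nu)=G^{\mu\nu}$ and $h_{ab}=G(k_a,k_b)$, and let $H^\mu=\hn\hn x^\mu$. Along a geodesic $\ddot x^\mu=H^\mu(U,U)$. Condition (b) therefore gives, by polarization,
\begin{equation}
H^\mu(U,V)=-\Gamma^\mu_{\alpha\beta}u^\alpha v^\beta+\tfrac12(F_qv+F_pu)^\mu ,\label{a2}
\end{equation}
or equivalently
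\begin{equation}
\hn_Ue^\mu=-\Gamma^\mu_{\alpha\beta}u^\alpha e^\beta+\tfrac12(F_q)^\mu{}_\nu e^\nu+\tfrac12(F^au)^\mu k_a .\label{a3}
\end{equation}
Along any curve with tangent $U$, Eqs.~(\ref{a1}) and (\ref{a3}) imply
\begin{equation}
\frac{D\gamma^{\mu\nu}}{ds}=\tfrac12(F_q)^\mu{}_\lambda\gamma^{\lambda\nu}+\tfrac12(F_q)^\nu{}_\lambda\gamma^{\mu\lambda},\label{a4}
\end{equation}
where $D/ds$ is the space-time covariant derivative. This linear equation is also solved by $g^{\mu\nu}$, because $F_q$ is antisymmetric. Since the lift is connected, if $\gamma^{\mu\nu}=c\,g^{\mu\nu}$ at one point, the same holds everywhere with the same $c$.

We next compute the curvature from the Ricci identity
\begin{equation}
G(e^\mu,{\cal J}V)=(\hn_UH^\mu)(V,U)-(\hn_VH^\mu)(U,U).
\end{equation}
Use normal coordinates at the event considered, and let $\Omega_a(U,V)=G(\hn_Uk_a,V)$, which is antisymmetric. Differentiation of Eq.~(\ref{a2}), with the index $\mu$ suppressed, yields
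\begin{align*}
(\hn_VH)(U,U)&=-(\partial_v\Gamma)(u,u)+(\nabla_vF_q)u+\Omega_a(V,U)F^au+\tfrac12F_q(F_qv+F_pu),\\
(\hn_UH)(V,U)&=-(\partial_u\Gamma)(v,u)+\tfrac12\big[(\nabla_uF_q)v+(\nabla_uF_p)u+\Omega_a(U,V)F^au+F_pF_qu\big]\\
&\quad+\tfrac14F_q(F_qv+F_pu).
\end{align*}
The projection of ${\cal J}V$ is thus
\begin{equation}
\Phi v+\left[\tfrac32\Omega_a(U,V)F^a+\tfrac12\nabla_uF_p+\tfrac12F_pF_q-\tfrac14F_qF_p\right]u ,\label{a6}
\end{equation}
where
\begin{equation}
\Phi v=R(v,u)u-(\nabla_vF_q)u+\tfrac12(\nabla_uF_q)v-\tfrac14F_q^2v .\label{phi}
\end{equation}
Take $V=e^\nu$. Then $p=0$ and $v^\lambda=\gamma^{\lambda\nu}$, and Eqs.~(\ref{a1}) and (\ref{a3}) give $\Omega_a(U,e^\nu)=-\frac12h_{ab}(F^bu)^\nu$. Hence
\begin{equation}
G(e^\mu,{\cal J}e^\nu)=\Phi^\mu{}_\lambda\gamma^{\lambda\nu}-\tfrac34h_{ab}(F^au)^\mu(F^bu)^\nu .
\end{equation}
Since ${\cal J}$ is self-adjoint, $\Phi^\mu{}_\lambda\gamma^{\lambda\nu}$ must be symmetric for all $u$ and $q$. This is a Helmholtz condition \cite{Douglas}, with a tensor $\gamma$ which may be degenerate.

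For $q=0$ the condition says that the matrix $\gamma^\mu{}_\nu$ commutes with $R(\cdot,u)u$, and so preserves its kernel. If this operator has rank three for one $u$, it does for all nearby $u$, and its kernel is spanned by $u$. Then $\gamma^\mu{}_\nu$ has an open set of eigenvectors and is a multiple of the identity. With Eq.~(\ref{a4}), nondegenerate tides therefore imply
\begin{equation}
\gamma^{\mu\nu}=c\,g^{\mu\nu}\quad\hbox{everywhere, with $c$ constant}.\label{a9}
\end{equation}

If $c\neq0$, then $\Phi_{\mu\nu}$ is symmetric. But Eq.~(\ref{phi}) gives
\begin{equation}
\Phi_{\mu\nu}-\Phi_{\nu\mu}=q_au^\lambda\left(\nabla_\lambda F^a_{\mu\nu}+\nabla_\mu F^a_{\nu\lambda}+\nabla_\nu F^a_{\lambda\mu}\right).
\end{equation}
So $F$ and ${}^*F$ are closed and both currents vanish, as in Feynman's argument \cite{Dyson}. The tides were used only to reach Eq.~(\ref{a9}), so this conclusion also holds whenever $G^{\mu\nu}=g^{\mu\nu}$ is assumed.

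In the presence of a current we must then have $c=0$. The $e^\mu$ span a totally null space of dimension four, which requires four timelike directions. In a lift of dimension $N$, the orthogonal space has dimension $N-4$. It contains the six independent vectors $e^\mu$, $k_a$, so $N\ge10$. This proves (I).

\section{Appendix B}

Assume the hypotheses of (II), so that Eq.~(\ref{a9}) holds, and work above the given region. By Eq.~(\ref{a2}), $H^\mu$ vanishes on pairs of vertical vectors. Thus the fibres are totally geodesic, and the Lie derivative ${\cal L}_{e^\mu}G=2H^\mu$ vanishes on them.

Let $U$ be vertical. By Eq.~(\ref{a6}), ${\cal J}$ preserves the vertical space ${\cal V}$ and acts on the quotient by ${\cal V}$ as $-\frac14F_q^2$. The trace of this action is $\frac14I^{ab}q_aq_b$.

\medskip
{\em The case $c\neq0$.} The fibres are nondegenerate, and as usual for submersions \cite{ONeill},
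\begin{equation}
\hRic(U,U)=\Ric_{\rm fibre}(U,U)+\tfrac14I^{ab}q_aq_b .
\end{equation}
The field $e^\mu$ projects to $c\,g^{\mu\nu}\partial_\nu$, so its local flow takes fibres to fibres. It does so isometrically and preserves $k_a$. Hence it preserves $\Ric_{\rm fibre}(U,U)$ and $q_a$. Since $\hRic=0$ and $q$ is arbitrary, $I^{ab}$ is constant, contrary to the hypothesis. Therefore $c=0$.

\medskip
{\em Reduction of the case $c=0$.} The $e^\mu$ are now vertical. Eqs.~(\ref{a1}) and (\ref{a3}) give
\begin{equation}
\hn_{e^\nu}e^\mu=0,\qquad \hn_{e^\mu}k_a=\hn_{k_a}e^\mu=\tfrac12h_{ab}F^{b\mu}{}_\nu e^\nu .\label{b2}
\end{equation}
With its indices raised, the Hessian is
\[
H^\mu=-\Gamma^\mu_{\alpha\beta}\,e^\alpha\otimes e^\beta+\tfrac12F^{a\mu}{}_\nu\,(k_a\otimes e^\nu+e^\nu\otimes k_a).
\]
Its trace vanishes, so $e^\mu$ is divergence-free, as is $k_a$. The coefficients $\Gamma$ and $F$ are constant along these vectors. The contracted Ricci identity and Eq.~(\ref{b2}) then give
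\begin{equation}
\hRic(e^\mu,V)=({\rm div}\,H^\mu)(V)=\tfrac12h_{ab}(F^aF^bv)^\mu .\label{b3}
\end{equation}

Fix an event at which $I^{ab}\neq0$. After a constant rotation of the pairs $k_a$ and $F^a$, we may assume that $I^{ab}={\rm diag}(2\sigma,-2\sigma)$ there, with $\sigma\neq0$. By Eq.~(\ref{algebra}), the vanishing of (\ref{b3}) requires $h_{55}+h_{66}=0$ and $h_{55}-h_{66}=0$. Thus $k_5$ and $k_6$ are null on the whole fibre above this event.

The metric of the fibre is degenerate, and its null space ${\cal N}={\cal V}^\perp$ is spanned by the $e^\mu$. These fields commute with each other and with $k_a$, and preserve the metric of the fibre. The local quotient of the fibre by their flows is therefore a space $\Sigma$ with a nondegenerate metric and two independent null Killing vectors $k_a$. It has eight dimensions fewer than the lift, and four timelike directions fewer. By Koszul's formula, $\hn$ induces the Levi-Civita connection of $\Sigma$.

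Being self-adjoint, ${\cal J}$ preserves ${\cal N}$, on which it acts as the transpose of its action on the quotient by ${\cal V}$. On ${\cal V}/{\cal N}$ it is the tidal operator of $\Sigma$. Adding the three traces, we find
\begin{equation}
\hRic(U,U)=\Ric_\Sigma(U,U)+\tfrac12I^{ab}q_aq_b .\label{b4}
\end{equation}
In terms of the one-forms $\theta_a=G(k_a,\cdot)$, Ricci-flatness thus requires
\begin{equation}
\Ric_\Sigma=\sigma\,(\theta_6^2-\theta_5^2),\label{b5}
\end{equation}
where $\sigma$ is a nonzero constant on $\Sigma$. It remains to show that $\Sigma$ has at least five dimensions, at least two of them timelike. Let $\lambda=G(k_5,k_6)$.

\medskip
{\em First possibility: $\lambda\neq0$ at some point.} There the $k_a$ span a Lorentzian plane, with inverse metric $(k_5\otimes k_6+k_6\otimes k_5)/\lambda$. Let ${\cal H}$ be its orthogonal complement in the tangent space of $\Sigma$. A Killing vector of constant length satisfies $\nabla_kk=0$ and Bochner's identity $\Ric(k,k)=\nabla_ik_j\nabla^ik^j$. For $k=k_5$ or $k_6$, every term of this contraction involving the inverse metric of the plane contains $\nabla_kk$ and vanishes. So $\Ric_\Sigma(k,k)$ is the squared norm of the two-form $\nabla k$ restricted to ${\cal H}$.

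By Eq.~(\ref{b5}) these two squared norms are $\sigma\lambda^2$ and $-\sigma\lambda^2$. Opposite signs are impossible if ${\cal H}$ is definite or has dimension at most two. Hence $\Sigma$ has at least five dimensions, at least two of them timelike.

\medskip
{\em Second possibility: $\lambda=0$ throughout $\Sigma$.} The $k_a$ span a totally null plane, so $\Sigma$ has at least two timelike directions and at least four dimensions. Suppose it has exactly four.

The flow of $k_5$ preserves $\Ric_\Sigma$ and $\theta_5$. By Eq.~(\ref{b5}) it preserves $\theta_6$, so the $k_a$ commute. In coordinates $(x^a,y^1,y^2)$ with $k_a=\partial/\partial x^a$, the metric is
\[
2\,\theta_{ai}(y)\,dy^idx^a+\phi_{ij}(y)\,dy^idy^j ,
\]
with $\theta_{ai}$ invertible. The substitution $\eta_i=\theta_{ai}x^a$ brings it to the form (\ref{c2}) below, without $w$. The torsion-free connection $\Pi$ on the $y$ surface is defined by $\Pi^k_{ij}\theta_{ak}=\frac12(\partial_i\theta_{aj}+\partial_j\theta_{ai})$. By Eq.~(\ref{c3}), the symmetric part of its Ricci tensor is $\frac12\sigma(\theta_6^2-\theta_5^2)$.

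The quantities $\theta_a(\dot y)$ are constant along the geodesics of $\Pi$. Let $X,Y$ be the frame dual to $\theta_6-\theta_5$, $\theta_6+\theta_5$. Then $X$, $Y$ and $X+Y$ are geodesic fields, so for some functions $\alpha,\beta$,
\[
\nabla_XX=\nabla_YY=0,\qquad \nabla_XY=-\nabla_YX=\tfrac12[X,Y]=\alpha X+\beta Y .
\]
The curvature is
\begin{align*}
R(X,Y)Y&=-(Y\alpha+\alpha^2)X-(Y\beta+\alpha\beta)Y,\\
R(Y,X)X&=(X\alpha-\alpha\beta)X+(X\beta-\beta^2)Y .
\end{align*}
With $\kappa=\sigma/4$, the Ricci conditions are $\Ric(X,X)=\Ric(Y,Y)=0$ and $\Ric(X,Y)+\Ric(Y,X)=2\kappa$. They say that, for some function $f$,
\begin{equation}
Y\alpha=-\alpha^2,\quad X\beta=\beta^2,\quad X\alpha=f-\kappa+\alpha\beta,\quad Y\beta=f+\kappa-\alpha\beta .
\end{equation}
In particular $X(\alpha\beta)=\beta(f-\kappa+2\alpha\beta)$ and $Y(\alpha\beta)=\alpha(f+\kappa-2\alpha\beta)$. Applying $[X,Y]=2\alpha X+2\beta Y$ to $\beta$ and to $\alpha$, we obtain
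\begin{equation}
Xf=\beta(3\kappa+5f),\qquad Yf=\alpha(3\kappa-5f).\label{b7}
\end{equation}
Applying it to $f$ gives $-10f^2-6\kappa^2-24\kappa\alpha\beta=12\kappa\alpha\beta$, that is,
\begin{equation}
5f^2+3\kappa^2+18\kappa\alpha\beta=0 .\label{b8}
\end{equation}
Since $\kappa\neq0$, this forces $\alpha\beta\neq0$. The operator $\beta^{-1}X+\alpha^{-1}Y$ turns Eq.~(\ref{b8}) into $96\kappa f=0$. Then $f$ vanishes identically and Eq.~(\ref{b7}) gives $\kappa\beta=0$, a contradiction. So $\Sigma$ has at least five dimensions, and (II) is proved.

\medskip
{\em Electric test particles only.} Here $a$ takes only the value 5. In Appendix A, $c\neq0$ now gives $dF=0$, and $c=0$ gives $N-4\ge5$. In the present appendix, $c\neq0$ makes $I^{55}$ constant. For $c=0$, choose an event with $I^{55}\neq0$. The trace of Eq.~(\ref{b3}) shows that $k_5$ is null, so $\Sigma$ has a timelike direction. By Eq.~(\ref{b4}), $\Ric_\Sigma$ has rank one, which is impossible in fewer than three dimensions. Thus $N\ge11$, with at least five timelike directions.

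\section{Appendix C}

{\em A general formula.} Let $\ddot X=f(X,\dot X)$ be the geodesic equation of a torsion-free connection. Inserting $f^I=-\Gamma^I_{JK}\dot X^J\dot X^K$ shows that its tidal operator is the matrix
\begin{equation}
-\frac{\partial f}{\partial X}+\frac12\frac{d}{ds}\frac{\partial f}{\partial\dot X}-\frac14\left(\frac{\partial f}{\partial\dot X}\right)^2 .\label{c1}
\end{equation}
The Ricci tensor can therefore be read from the geodesics. We apply this to a metric of the form
\begin{equation}
2\,dy^A\left(d\eta_A-\Pi^C_{AB}\eta_C\,dy^B\right)+\phi_{AB}\,dy^Ady^B+dw^2+w^2S_{AB}\,dy^Ady^B ,\label{c2}
\end{equation}
where $\Pi$, $\phi$ and $S$ depend only on $y$ and are symmetric in $A,B$. With $M^C{}_A=\Pi^C_{AB}\dot y^B$, the Euler-Lagrange equations are
\begin{align*}
\ddot y^C&=-\Pi^C_{AB}\dot y^A\dot y^B,\qquad\qquad \ddot w=w\,S(\dot y,\dot y),\\
\ddot\eta_A&=2M^C{}_A\dot\eta_C+\left(2\dot M^C{}_A-\partial_A\Pi^C_{BD}\dot y^B\dot y^D\right)\eta_C+\cdots ,
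\end{align*}
where the omitted terms contain neither $\eta$ nor $\dot\eta$. The system is triangular in the order $(y,w,\eta)$, so the trace of (\ref{c1}) is the sum of the traces of three diagonal blocks. The $y$ block is $\partial_A\Pi^C_{BD}\dot y^B\dot y^D-(\dot M+M^2)^C{}_A$, which is the tidal operator of $\Pi$. The $\eta$ block is its transpose, and the $w$ block is $-S(\dot y,\dot y)$. Hence
\begin{equation}
\hRic(U,U)=2\,\Ric_\Pi(\dot y,\dot y)-S(\dot y,\dot y).\label{c3}
\end{equation}
Without $w$ the last term is absent, and one recovers the formula of Ref.~\cite{PW}.

\medskip
{\em Proof of (IV).} The metric $G_{13}$ has the form (\ref{c2}), with $y=(x^\mu,z_a)$, $\eta=(\xi_\mu,x^a)$ and $\phi=0$. The charges are $q_a=\dot z_a$, so condition (a) holds. Variation of $x^a$ gives $\ddot z_a=0$, and variation of $\xi_\mu$ gives Eq.~(\ref{force}). Thus $G_{13}$ is a lift.

These two equations are the geodesic equations of $\Pi$, and they are again triangular. In (\ref{c1}) the $z$ block vanishes, while the $x$ block, evaluated in normal coordinates, is the operator $\Phi$ of Eq.~(\ref{phi}). Taking its trace,
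\begin{equation}
\Ric_\Pi(\dot y,\dot y)=R_{\mu\nu}u^\mu u^\nu+q_au^\mu\nabla^\nu F^a_{\mu\nu}+\tfrac14I^{ab}q_aq_b .
\end{equation}
Since $S(\dot y,\dot y)=2\Theta_{\mu\nu}u^\mu u^\nu+\frac12I^{ab}q_aq_b$, Eq.~(\ref{c3}) becomes Eq.~(\ref{ric13}). The curvature scalar vanishes because the forms $dy^A$ are null and mutually orthogonal.

\medskip
{\em Proof of (III).} The geodesic Lagrangian of $G_{10}$ is
\[
\dot x^\mu\left(\dot\xi_\mu-\Gamma^\lambda_{\mu\nu}\xi_\lambda\dot x^\nu\right)+\sum_a\left(\dot x^a+\xi_\mu F^{a\mu}{}_\nu\dot x^\nu\right)^2 .
\]
The charges $q_a=2(\dot x^a+\xi_\mu F^{a\mu}{}_\nu\dot x^\nu)$ can be chosen independently of $u$, and variation of $\xi_\mu$ gives Eq.~(\ref{force}). Thus $G_{10}$ is a lift.

For the curvature we use the standard Kaluza formula \cite{OW,MS}. For a metric $\bar g+h\sum_a(dx^a+{\cal A}^a)^2$ with $h$ constant, and for $V$ orthogonal to the $k_a$,
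\begin{equation}
\hRic(k_a,V)=\tfrac12h\,V^i\bar\nabla^j{\cal F}^a_{ij},\qquad {\cal F}^a=d{\cal A}^a .\label{c5}
\end{equation}
In our case $h=2$, and $\bar g=2\,dx^\mu D\xi_\mu$ has constant determinant. Denote the coordinate $\xi_\mu$ by the index $\bar\mu$ and omit $a$. The nonzero components of the inverse metric are $\bar g^{\mu\bar\nu}=\delta^\mu_\nu$ and $\bar g^{\bar\mu\bar\nu}=2\Gamma^\lambda_{\mu\nu}\xi_\lambda$. They give
\[
{\cal F}^{\mu\nu}=0,\qquad {\cal F}^{\mu\bar\nu}=F^\mu{}_\nu ,\qquad
{\cal F}^{\bar\mu\bar\nu}=\xi_\lambda\left(\partial_\mu F^\lambda{}_\nu-\partial_\nu F^\lambda{}_\mu+2\Gamma^\lambda_{\mu\rho}F^\rho{}_\nu-2\Gamma^\lambda_{\nu\rho}F^\rho{}_\mu\right).
\]
At the origin of normal coordinates we obtain $\partial_j{\cal F}^{\mu j}=0$ and
\[
\partial_j{\cal F}^{\bar\mu j}=-\partial_\nu F^\nu{}_\mu+\left(\partial_\mu F^\nu{}_\nu-\partial_\nu F^\nu{}_\mu\right)=2\nabla^\nu F_{\mu\nu}.
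\]
Lowering the index and substituting in Eq.~(\ref{c5}) proves Eq.~(\ref{ric10}).

\medskip
{\em The connection with torsion.} For the connection (\ref{torsion}), $\tilde R(\partial_a,\cdot)=0$. The components along $\partial_\rho$ of $\tilde R(\partial_\lambda,\partial_\mu)\partial_\nu$ and of $\tilde R(\partial_\lambda,\partial_\mu)\partial_a$ are, respectively,
\[
R^\rho{}_{\nu\lambda\mu}+\sum_a\left(F^a_{\nu\lambda}F^{a\rho}{}_\mu-F^a_{\nu\mu}F^{a\rho}{}_\lambda\right)
\qquad\hbox{and}\qquad
\nabla_\mu F^{a\rho}{}_\lambda-\nabla_\lambda F^{a\rho}{}_\mu .
\]
Contraction of $\rho$ with $\lambda$ gives Eq.~(\ref{ric6}).

\end{document}
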